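\documentclass{amsart}
\def \rr {\mathbb{R}}
\def \rn {\mathbb{R}^n}
\def \zz {\mathbb{Z}}
\def \sn {\mathbb{S}^n}
\def \eps {\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}[section]
\title[Acceleration of all solutions]{On a superquadratic system\\
all of whose solutions are exponentially accelerated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 2$ and $\mu>2$ we construct a real analytic,
time--periodic potential $V$ on $\rr\times\rn$, comparable to $|x|^\mu$ at
infinity and satisfying the Ambrosetti--Rabinowitz condition, such that the
energy of {\it every} solution of $\ddot x+\nabla V(t,x)=0$ grows
exponentially in both time directions. Thus a confining potential can produce
Fermi acceleration with no exceptional initial condition. The conclusion
persists under friction and forcing of any size prescribed in advance. The
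proof shows that the angular momentum increases during each period along all
orbits.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study the long time behavior of the solutions of
\begin{equation}\label{eq:main}
\ddot x+\nabla V(t,x)=0,\qquad x\in\rn,
\end{equation}
where $V$ is smooth and periodic in $t$, and $\nabla$ acts on the space
variable. We call $V$ {\it superquadratic of order} $\mu>2$ if there are
$C,R>0$ and $\theta>2$ such that
\begin{equation}\label{hyp:sq}
C^{-1}|x|^\mu\leq V\leq C|x|^\mu,\qquad |\nabla V|\leq C|x|^{\mu-1},\qquad
x\cdot\nabla V\geq\theta V
\end{equation}
for all $t\in\rr$ and $|x|\geq R$. The last inequality is the condition of
Ambrosetti and Rabinowitz \cite{ar}. The energy of a solution is measured by
$$\mathcal E_x(t):=1+|\dot x(t)|^2+|x(t)|^\mu .$$

\medskip\noindent For scalar superlinear equations, Littlewood \cite{lit}
showed that periodic forcing can create an unbounded solution, while Morris
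\cite{mor} and Dieckerhoff--Zehnder \cite{dz} proved that all solutions are
bounded for smooth polynomial models. Some bounded solutions survive in any
case, because a scalar superlinear equation with globally defined solutions
has a periodic one; see \cite{jac,har,gid}, and \cite{cg} for planar
Hamiltonian systems. For $n\geq2$, periodic solutions were obtained by
Bahri--Berestycki \cite{bb} when $V(t,x)=W(x)-f(t)\cdot x$, and by
Fonda--Sfecci \cite{fs} for weakly coupled systems.

\medskip\noindent Unbounded growth of energy under periodic driving is known
as {\it Fermi acceleration}. With several degrees of freedom, particular
accelerating orbits were constructed in \cite{bt,dls,gt}. Mechanisms giving
exponential growth for ensembles of orbits were described in \cite{grst,pt},
and Zhou \cite{zhou} proved exponential growth for almost all fast orbits of a
billiard with moving slits. None of these results excludes bounded motions.

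\medskip\noindent This leaves the question of whether the acceleration can
affect {\it all} initial conditions, or whether \eqref{hyp:sq} forces at least
one solution to remain bounded. A resonantly forced linear oscillator has no
bounded solution. Under \eqref{hyp:sq}, however, the frequency tends to
infinity with the amplitude, and a fixed resonance cannot be maintained. We
answer the question as follows.

\begin{thm}\label{th:main}
Let $n\geq2$, $\mu>2$, $T>0$ and $M>0$. There exist $c>0$ and a real analytic
potential $V$ on $\rr\times\rn$, $T$--periodic in $t$ and superquadratic of
order $\mu$, with the following property. Let
$g:\rr\times\rn\times\rn\to\rn$ be continuous, with
\begin{equation}\label{hyp:g}
|g(t,x,v)|\leq M\left(1+|v|+|x|^{\mu/2}\right).
\end{equation}
Then every maximal solution $x$ of
\begin{equation}\label{eq:pert}
\ddot x+\nabla V(t,x)=g(t,x,\dot x)
\end{equation}
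is defined on $\rr$, and there is $t_x\in\rr$ such that
\begin{equation}\label{growth}
\mathcal E_x(t)\geq c\,e^{M|t-t_x|}\quad\hbox{for all }t\in\rr.
\end{equation}
\end{thm}

\noindent If $x$ were bounded on a half--line, then \eqref{eq:main} would
bound $\ddot x$, hence $\dot x$, there. So \eqref{eq:main} has no such
solution, and in particular no subharmonic or quasi--periodic one. The choice
$g=-M\dot x+f(t)$, with $|f|\leq M$ and $f$ not necessarily periodic, shows
that friction does not stop a single orbit. We know of no published example
with these properties. The restriction $n\geq2$ is necessary by the scalar
results quoted above.

\medskip\noindent Two limitations should be stated. Although $\mu$ is
arbitrary, our construction gives an exponent $\theta$ close to $2$. Also,
$\partial_tV/V$ is unbounded, so the theorem does not cover the slowly driven
systems of \cite{gt,pt}.

\medskip\noindent The energy cannot increase along all orbits of
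\eqref{eq:main}, since the flow preserves volume. We therefore work with the
angular momentum, which is indefinite. Increasing quadratic forms are a
classical tool in hyperbolic dynamics \cite{lew,woj}. We first build a force
of linear growth that increases the angular momentum of every orbit. To do so,
we move the repelling and attracting sets of a strongly hyperbolic map into
regions separated by a conserved quantity. This idea is taken from Cant's
construction \cite{cant} of contactomorphisms without translated points.

\medskip\noindent The main difficulty is to realize this force at all
amplitudes with one superquadratic potential. The equation with potential
$|x|^\mu$ is invariant under
$x\mapsto\lambda x(\lambda^{(\mu-2)/2}\,\cdot)$. We modify it in a cusp which
is asymptotically invariant under this scaling, so that each orbit meets the
model force on its own time scale. Inside the cusp, $V$ is close to
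$|x|^2/(8t^2)$, the borderline potential in Kneser's oscillation criterion
(see \cite[Chapter XI]{hbook}). In Emden--Fowler variables the dependence on
the amplitude then becomes a small perturbation, however large $\mu$ is.

\medskip\noindent Section~\ref{sec:model} contains the model, and
Section~\ref{sec:pot} the definition of the potential.
Section~\ref{sec:gain} follows an arbitrary orbit through one period.
Theorem~\ref{th:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries and construction of a homogeneous model}\label{sec:model}
For $y,p\in\rn$ we set
$$L(y,p):=y_1p_2-y_2p_1,\qquad \Omega:=y_1\partial_{y_2}-y_2\partial_{y_1}.$$
We use an extra parameter $a\in\rr$, which will serve to expel the orbits of
small amplitude, and we write $\rho=\rho(y,a):=(|y|^2+a^2)^{1/2}$. Let
$\mathcal H$ be the space of functions $W(y,a)$ which are positively
homogeneous of degree two and smooth on $\rr^{n+1}\setminus\{0\}$. For
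$W\in\mathcal H$, the gradient $\nabla W$ with respect to $y$ is homogeneous
of degree one and globally Lipschitz in $(y,a)$. To a function
$k\in C^\infty(\rr\times\sn)$ we associate
$$K(\tau,y,a):=\rho^2\,k\big(\tau,(y,a)/\rho\big).$$

\begin{prop}\label{prop:model}
There exist $\tau_*,c_0>0$ and $k\in C^\infty(\rr\times\sn)$, bounded together
with its derivatives, such that\par
{\rm(i)} $k>0$ and $\partial_\tau k>0$,\par
{\rm(ii)} $k(\tau,\cdot)$ is constant on $\sn$ for each
$\tau\notin(0,\tau_*)$,\par
{\rm(iii)} for all $a\in\rr$ and $\tau\geq\tau_*$, every solution of
$y''+\nabla K(\tau,y,a)=0$ satisfies
$$L(y(\tau),y'(\tau))-L(y(0),y'(0))\geq
c_0\left(|y(0)|^2+|y'(0)|^2+a^2\right).$$
\end{prop}

\noindent We begin with impulsive forces. For $b\in\rr$ and $W\in\mathcal H$,
define
$$F_b(y,p):=(y+bp,p),\qquad P_W(y,p):=(y,p-\nabla W(y,a)).$$
As maps of $(y,p,a)$ which leave $a$ fixed, they are bi--Lipschitz and
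positively homogeneous of degree one. Moreover,
\begin{equation}\label{kick}
L\circ F_b=L,\qquad L\circ P_W=L-\Omega W.
\end{equation}
Let $\mathcal G$ be the set of finite compositions of maps $P_W$ and of maps
$F_b$ with $b>0$. We let $SL_2(\rr)$ act linearly on the pair $(y,p)$. This
action preserves $L$.

\begin{claim}\label{cl:group}
$\mathcal G$ is a group, and it contains $SL_2(\rr)$.
\end{claim}

\noindent{\it Proof of Claim~\ref{cl:group}:} Put $Q_b:=P_{b|y|^2/2}$. The map
$J:=Q_1F_1Q_1$ is $(y,p)\mapsto(p,-y)$, so $J^{-1}=J^3\in\mathcal G$. Hence
$F_b=J^{-1}Q_bJ\in\mathcal G$ for all real $b$. Since $P_W^{-1}=P_{-W}$, the
set $\mathcal G$ is a group. The maps $F_b$ and $Q_b$ generate
$SL_2(\rr)$.\hfill$\Box$

\begin{claim}\label{cl:map}
There exist $\Phi\in\mathcal G$ and $c>0$ such that
\begin{equation}\label{plus}
L(\Phi(z))-L(z)\geq c\,(|z|^2+a^2)\quad\hbox{for all }z\in\rr^{2n},\ a\in\rr.
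\end{equation}
\end{claim}

\noindent{\it Proof of Claim~\ref{cl:map}:} Consider
$$\Phi_\pm:=P_{\mp2\rho y_2}\circ J\circ P_{-\rho y_1}.$$
We have $J\circ P_{-\rho y_1}(y,0)=(u,-y)$, where $u=\rho e_1+y_1y/\rho$. In
particular $\rho(u,a)\geq u_1\geq\rho$. By \eqref{kick},
$$\pm L(\Phi_\pm(y,0))=\mp\rho y_2+2\rho(u,a)u_1\geq\rho^2 .$$
The maps $\Phi_\pm$ are Lipschitz and homogeneous, so
$|L(\Phi_\pm(y,p))-L(\Phi_\pm(y,0))|\leq C|p|(|p|+\rho)$. Young's inequality
gives
\begin{equation}\label{cone}
\pm L(\Phi_\pm(y,p))\geq\tfrac12(|y|^2+a^2)-C|p|^2 .
\end{equation}
For $\lambda>0$ let $D(y,p):=(\lambda p,-y/\lambda)$ and
$\Phi:=\Phi_+\circ D\circ\Phi_-^{-1}$. Then $\Phi\in\mathcal G$ by
Claim~\ref{cl:group}. If $z=\Phi_-(y,p)$, the two inequalities \eqref{cone}
yield
$$L(\Phi(z))-L(z)\geq\left(\frac12-\frac{C}{\lambda^2}\right)|y|^2
+\left(\frac{\lambda^2}{2}-C\right)|p|^2+a^2 .$$
We fix $\lambda$ large. Since $|z|^2\leq C(|y|^2+|p|^2+a^2)$, we obtain
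\eqref{plus}.\hfill$\Box$

\begin{claim}\label{cl:smooth}
There exist $\sigma_*>0$ and a finite sum
$K_0(\sigma,y,a)=\sum_j\zeta_j(\sigma)W_j(y,a)$, with
$\zeta_j\in C_c^\infty(0,\sigma_*)$ and $W_j\in\mathcal H$, such that the flow
of $y''+\nabla K_0(\sigma,y,a)=0$ from time $0$ to time $\sigma_*$ satisfies
\eqref{plus} for some $c>0$.
\end{claim}

\noindent{\it Proof of Claim~\ref{cl:smooth}:} Each factor $F_b$ of $\Phi$,
with $b>0$, is free motion during a time $b$. Fix $\zeta\in C_c^\infty(0,1)$
with integral one. We replace each factor $P_W$ by the flow of the potential
$h^{-1}\zeta(\sigma/h)W$ during a time $h$. In the variable $u=\sigma/h$ its
equations are
$$\frac{dy}{du}=hp,\qquad \frac{dp}{du}=-\zeta(u)\nabla W(y,a).$$
As $h\to0$, this flow converges to $P_W$ uniformly on bounded sets of
$(y,p,a)$. For small $h$ the composition thus satisfies \eqref{plus}, with
$c/2$, on the sphere $|z|^2+a^2=1$. By homogeneity it does so
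everywhere.\hfill$\Box$

\medskip\noindent{\bf Proof of Proposition~\ref{prop:model}:} A change of
variables makes the potential positive and increasing in time. Let $N\geq1$,
and set
$$w:=e^{N\sigma},\qquad \tau:=\int_0^\sigma w^{-2}\,d\sigma,\qquad
\tau_*:=\tau(\sigma_*).$$
If $\tilde y(\sigma)=w\,y(\tau)$, then
$$\tilde y_\sigma=Nwy+w^{-1}y',\qquad
\tilde y_{\sigma\sigma}=N^2wy+w^{-3}y'',\qquad
L(\tilde y,\tilde y_\sigma)=L(y,y').$$
Hence $\tilde y$ solves the equation of Claim~\ref{cl:smooth} if and only if
$y''+\nabla K=0$, where
$$K(\tau,y,a):=w^4\left[K_0(\sigma,y,a/w)+\tfrac12N^2\rho^2\right],\qquad
0\leq\tau\leq\tau_*.$$
Since $w\geq1$, there is $C$ independent of $N$ such that
$$K\geq w^4\rho^2(N^2/2-C),\qquad \partial_\sigma K\geq w^4\rho^2(2N^3-CN).$$
We fix $N$ large and let $k$ be the restriction of $K$ to $\rho=1$. Then (i)
holds on $[0,\tau_*]$, and $k$ depends only on $\tau$ near both endpoints. We
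extend $k$ beyond these endpoints as a function of $\tau$ alone, keeping (i)
and with all derivatives bounded. This gives (ii). The initial data of $y$ and
$\tilde y$ have comparable norms, so Claim~\ref{cl:smooth} gives (iii) at
$\tau=\tau_*$. For $\tau\geq\tau_*$ the force is central and $L$ is
constant.\hfill$\Box$

\section{Construction of the potential}\label{sec:pot}
Let $\eps>0$ be small. From now on, $C$ denotes constants depending only on
$n$, $\mu$ and functions fixed independently of $\eps$. Constants written
$C_\eps\geq1$ may also depend on $\eps$. We set
$$\nu:=\frac{\mu-2}{2},\quad \gamma:=\frac{2}{2+\nu},\quad s_*:=e^{1/\eps},
\quad S:=s_*e^{(\tau_*+2)/(\gamma\eps)},\quad T_\eps:=2S+1 .$$
Note that $0<\gamma<1$ and $\mu=2+2\nu$. Fix a smooth nondecreasing function
$\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $s>0$ and
$\omega\in\sn$, define
$$\hat\tau:=\gamma\eps\log(s/s_*),\qquad
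\kappa_0:=\tfrac18+\eps^2k(\hat\tau,\omega),\qquad
\eta:=\chi(8s)-\chi(s/S),$$
and
$$\kappa(s,\omega):=\eta\,\kappa_0+(1-\eta)\,s^2 .$$
We assume $\eps$ so small that $\kappa_0\leq1$. Then $\kappa=\kappa_0$ for
$1/4\leq s\leq S$, and $\kappa=s^2$ for $s\notin(1/8,2S)$. Moreover
$\eta'(\kappa_0-s^2)\geq0$, so that $\partial_s\kappa>0$ by
Proposition~\ref{prop:model}(i). By compactness,
\begin{equation}\label{kappa}
C_\eps^{-1}\leq\frac{\kappa}{s^2}\leq C_\eps,\qquad
C_\eps^{-1}\leq\frac{s\,\partial_s\kappa}{\kappa}\leq C_\eps,\qquad
|\nabla_\omega\kappa|\leq C_\eps\kappa .
\end{equation}

Let $b\geq1$ be a smooth $T_\eps$--periodic function with $b(t)=2+t$ on
$[0,2S]$. For $0<t\leq T_\eps$ and $x\in\rn$ we put
\begin{equation}\label{def:V}
r:=\sqrt{b(t)+|x|^2},\quad s:=t\,r^\nu,\quad
\omega:=\frac{(x,\sqrt{b(t)})}{r},\quad
V_\eps(t,x):=\frac{r^2}{t^2}\,\kappa(s,\omega).
\end{equation}
We extend $V_\eps$ periodically in $t$. It equals $r^\mu$ outside the
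translates of the set $\{1/8\leq s\leq2S\}$. This set is closed in
$\rr\times\rn$, and it is contained in $(0,2S]\times\rn$ because $s\geq t$.
Hence $V_\eps$ is smooth. Directly from the definition of $\kappa$, we also
have bounds which are uniform in $\eps$:
\begin{equation}\label{unif}
V_\eps\leq r^2/t^2\quad\hbox{and}\quad|\nabla V_\eps|\leq Cr/t^2
\qquad\hbox{if }s\leq S,
\end{equation}
\begin{equation}\label{torque}
|\Omega V_\eps|\leq C\eps^2r^2/t^2,\qquad\hbox{and}\qquad
\Omega V_\eps=0\ \hbox{ if }\hat\tau\notin(0,\tau_*).
\end{equation}

For a $C^2$ curve $x$ we write
$$E(t):=\tfrac12|\dot x|^2+V_\eps(t,x),\qquad
f(t):=\ddot x+\nabla V_\eps(t,x).$$
Given $0<\delta\leq1$, we call $x$ a {\it $\delta$--solution} if
$|f|\leq\delta\sqrt E$.

\begin{prop}\label{prop:pot}
The potential $V_\eps$ is superquadratic of order $\mu$, and
$C_\eps^{-1}\mathcal E_x\leq E\leq C_\eps\mathcal E_x$. Let $x$ be a
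$\delta$--solution on an interval $I\subset[0,T_\eps]$, and let $t,t'\in I$
with $t'>0$. Then
\begin{align}
E(t)&\leq C_\eps\big(E(t')+(t')^{-\mu/\nu}\big)&&\hbox{if }t\geq t',\label{fwd}\\
E(t)&\leq C_\eps\,(t'/t)^2E(t')&&\hbox{if }0<t\leq t',\label{bwd0}\\
E(t)&\leq C_\eps\,q^\mu E(t')&&\hbox{if }0\leq t\leq t',\label{bwd}
\end{align}
where $q:=\max\{1,\,t'E(t')^{\nu/\mu}\}$.
\end{prop}

\noindent The proposition is the conjunction of the next two claims.

\begin{claim}\label{cl:sq}
We have $C_\eps^{-1}r^\mu\leq V_\eps\leq C_\eps r^\mu$, and \eqref{hyp:sq}
holds.
\end{claim}

\noindent{\it Proof of Claim~\ref{cl:sq}:} Since $V_\eps=r^\mu\kappa/s^2$, the
first assertion follows from \eqref{kappa}. So does the bound
$|\nabla V_\eps|\leq C_\eps V_\eps/r$, because $|\nabla s|\leq\nu s/r$ and
$|\nabla\omega|\leq C/r$. Finally $|(x\cdot\nabla)\omega|\leq\sqr b/r$, and
therefore
$$\frac{x\cdot\nabla V_\eps}{V_\eps}\geq
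\frac{|x|^2}{r^2}\left(2+\nu\,\frac{s\,\partial_s\kappa}{\kappa}\right)
-\frac{C_\eps}{r}.$$
By \eqref{kappa}, the right hand side exceeds some $\theta>2$ for large $|x|$,
uniformly in $t$.\hfill$\Box$

\begin{claim}\label{cl:energy}
Inequalities \eqref{fwd}, \eqref{bwd0} and \eqref{bwd} hold.
\end{claim}

\noindent{\it Proof of Claim~\ref{cl:energy}:} We have
$\dot E=\partial_tV_\eps+\dot x\cdot f$ and $|\dot x\cdot f|\leq2E$. By
\eqref{kappa}, the terms of $\partial_tV_\eps$ which come from differentiating
$b$ are bounded by $C_\eps V_\eps$. Thus
\begin{equation}\label{dE}
|\dot E-\Psi|\leq C_\eps E,\qquad\hbox{where}\quad
\Psi:=\frac{r^2}{t^3}\,(s\,\partial_s\kappa-2\kappa).
\end{equation}
The function $\Psi$ vanishes unless $1/8\leq s\leq2S$. As $r=(s/t)^{1/\nu}$,
it follows that $|\Psi|\leq C_\eps t^{-1-\mu/\nu}$, and Gronwall's lemma gives
\eqref{fwd}. Since $\partial_s\kappa>0$, we also have $\Psi\geq-2E/t$. Hence
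$\frac{d}{dt}(t^2E)\geq-C_\eps t^2E$, which gives \eqref{bwd0}.

By Claim~\ref{cl:sq} and \eqref{bwd0}, for $0<t\leq t'$ we have along the
orbit
$$s\leq C_\eps\,tE(t)^{\nu/\mu}\leq C_\eps\,q\,(t/t')^{1-2\nu/\mu}
=C_\eps\,q\,(t/t')^{2/\mu}.$$
So $s\leq1/8$, and $\Psi=0$, for $t\leq t'':=(8C_\eps q)^{-\mu/2}t'$. On
$I\cap[t'',t']$, inequality \eqref{bwd} follows from \eqref{bwd0}. It extends
to $I\cap[0,t'']$ because $|\dot E|\leq C_\eps E$ there.\hfill$\Box$

\section{The gain of angular momentum during one period}\label{sec:gain}
Along a curve $x$ we write $L(t):=L(x(t),\dot x(t))$, so that
\begin{equation}\label{dL}
\dot L=-\Omega V_\eps+L(x,f).
\end{equation}

\begin{prop}\label{prop:gain}
There exist $\eps,\delta,c_1>0$ such that every $\delta$--solution on
$[0,T_\eps]$ satisfies
$$L(T_\eps)-L(0)\geq c_1\big(1+|L(0)|+|L(T_\eps)|\big).$$
\end{prop}

\noindent In the three claims below, $\eps$ is small, and then $\delta$ is
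small in terms of $\eps$. Neither choice depends on the $\delta$--solution
$x$. The quantities $r$, $s$ and $\hat\tau$ are evaluated at $(t,x(t))$.

Since $s\to0$ as $t\to0$ and $s\geq t$, there is a first time
$t_0\in(0,s_*]$ at which $s=s_*$. We rescale the orbit at that time, setting
$$\tau:=\eps\log\frac{t}{t_0},\qquad y:=\frac{x}{\sqrt t},\qquad
a:=\sqrt{\frac{b(t)}{t}},\qquad \rho:=\frac{r}{\sqrt t}=\rho(y,a).$$
A prime denotes $d/d\tau$, and $r_0$, $a_0$, $\rho_0$ are the values at $t_0$.
We compute
\begin{equation}\label{ef}
\dot x=t^{-1/2}\left(\tfrac12y+\eps y'\right),\qquad
\ddot x=t^{-3/2}\left(\eps^2y''-\tfrac14y\right),\qquad
L(t)=\eps L(y,y').
\end{equation}
Moreover $\omega=(y,a)/\rho$ and $s=t^{1/\gamma}\rho^\nu$, whence
\begin{equation}\label{clock}
\hat\tau=\tau+\gamma\nu\eps\log(\rho/\rho_0).
\end{equation}
Finally we let
$$A:=\left(|y(0)|^2+|y'(0)|^2+a_0^2\right)^{1/2},\qquad
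t_1:=t_0\,e^{(\tau_*+1)/\eps}.$$
Observe that $t_1\leq S$, so that $b(t)=2+t$ on $[0,t_1]$.

\begin{claim}\label{cl:entry}
We have
\begin{equation}\label{entry1}
1\leq\rho_0\leq A\leq C\rho_0/\eps,\qquad\hbox{and}\qquad
0\leq a_0-a\leq\eps A\ \hbox{ on }[t_0,t_1].
\end{equation}
Furthermore, on $[0,T_\eps]$,
\begin{equation}\label{entry2}
|f|\leq C_\eps\delta\,r_0/t_0,\qquad |L(x,f)|\leq C_\eps\delta A^2,\qquad
|L(t)|\leq C_\eps A^2 .
\end{equation}
\end{claim}

\noindent{\it Proof of Claim~\ref{cl:entry}:} On $[t_0/2,t_0]$ we have
$s\leq s_*$, hence $|x|\leq r\leq2^{1/\nu}r_0$. On the same interval,
\eqref{unif} and \eqref{bwd0} give
$|\ddot x|\leq Cr_0/t_0^2+C_\eps\delta\sqrt{E(t_0)}$. Taylor's formula between
$t_0$ and $t_0/2$ then yields
$$|\dot x(t_0)|\leq Cr_0/t_0+C_\eps\delta\sqrt{E(t_0)}.$$
By \eqref{unif}, $\sqrt{E(t_0)}\leq|\dot x(t_0)|+r_0/t_0$. For small $\delta$
we conclude that
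\begin{equation}\label{speed}
|\dot x(t_0)|+\sqrt{E(t_0)}\leq Cr_0/t_0 .
\end{equation}
With \eqref{ef}, this gives $|y'(0)|\leq C\rho_0/\eps$. Since
$r_0^2\geq t_0$, the first part of \eqref{entry1} follows.

On $[t_0,t_1]$ the function $a=\sqrt{1+2/t}$ decreases, and
$$a_0-a\leq a_0-1\leq\sqrt{2/t_0}=\sqrt2\,\rho_0/r_0 .$$
As $r_0^{2+\nu}\geq t_0r_0^\nu=e^{1/\eps}$, the second part of \eqref{entry1}
holds for small $\eps$.

To prove \eqref{entry2}, note that
$$r_0^2/t_0^2=s_*^{2/\nu}\,t_0^{-\mu/\nu}=s_*^{-2}\,r_0^\mu .$$
We apply \eqref{fwd} and \eqref{bwd} with $t'=t_0$, where $q\leq C_\eps$ by
\eqref{speed}. We obtain $E\leq C_\eps r_0^2/t_0^2$ on $[0,T_\eps]$, and then
$r\leq C_\eps r_0$ by Claim~\ref{cl:sq}. Consequently
$|x|\sqrt E\leq C_\eps r_0^2/t_0=C_\eps\rho_0^2$. These bounds imply
\eqref{entry2}.\hfill$\Box$

\begin{claim}\label{cl:shadow}
$L(t_1)-L(t_0)\geq\frac12c_0\,\eps A^2$.
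\end{claim}

\noindent{\it Proof of Claim~\ref{cl:shadow}:} Let $Y$ be the solution of
$$Y''+\nabla K(\tau,Y,a_0)=0,\qquad Y(0)=y(0),\quad Y'(0)=y'(0).$$
Then $|Y|+|Y'|\leq CA$ on $[0,\tau_*+1]$. By \eqref{ef}, $y$ solves
$$y''+G=\eps^{-2}t^{3/2}f,\qquad\hbox{where}\quad
G:=\eps^{-2}\left(t^{3/2}\nabla V_\eps(t,x)-\tfrac14y\right).$$
On $[t_0,t_1]$, \eqref{entry2} gives
\begin{equation}\label{small:f}
\eps^{-2}t^{3/2}|f|\leq C_\eps\delta\,t_0\rho_0\leq C_\eps\delta A .
\end{equation}
We assert that at any $\tau\in[0,\tau_*+1]$ where $|y-Y|\leq A$,
\begin{equation}\label{force}
|G-\nabla K(\tau,y,a_0)|\leq C\eps\log(1/\eps)\,A .
\end{equation}
At such a point $\rho\leq CA$. There are two possibilities.

\smallskip\noindent{\it Case 1:} $\rho\geq\eps^3A$. By \eqref{entry1},
$\eps^3\leq\rho/\rho_0\leq C/\eps$. Then \eqref{clock} gives
$|\hat\tau-\tau|\leq C\eps\log(1/\eps)$. For small $\eps$ we thus have
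$-\gamma\leq\hat\tau\leq\tau_*+2$, that is, $1\leq s\leq S$. So
$\kappa=\kappa_0$. When we differentiate \eqref{def:V}, the constant $1/8$
cancels the term $y/4$, and we find
$$G=(\nabla K)(\hat\tau,y,a)
+\gamma\nu\eps\,(\partial_\tau k)(\hat\tau,\omega)\,y .$$
Therefore
$$|G-\nabla K(\tau,y,a_0)|\leq C\rho\,|\hat\tau-\tau|+C|a-a_0|+C\eps\rho,$$
and \eqref{force} follows from \eqref{entry1}.

\smallskip\noindent{\it Case 2:} $\rho<\eps^3A$. By \eqref{entry1},
$\rho\leq C\eps^2\rho_0\leq\rho_0$. Hence $\hat\tau\leq\tau$ and $s\leq S$.
Now \eqref{unif} gives $|G|\leq C\eps^{-2}\rho\leq C\eps A$. Also
$|\nabla K(\tau,y,a_0)|\leq C(\rho+|a-a_0|)\leq C\eps A$. So \eqref{force}
holds again.

\smallskip Recall that $\nabla K$ is globally Lipschitz in $y$. By
\eqref{small:f}, \eqref{force} and Gronwall's lemma,
\begin{equation}\label{close}
|y-Y|+|y'-Y'|\leq\big(C\eps\log(1/\eps)+C_\eps\delta\big)A
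\end{equation}
as long as $|y-Y|\leq A$. The factor in front of $A$ can be made as small as
we wish by choosing first $\eps$ and then $\delta$. By continuity,
\eqref{close} then holds on all of $[0,\tau_*+1]$, and we can ensure that
$$|L(y,y')-L(Y,Y')|\leq\tfrac12c_0A^2\quad\hbox{at }\tau=\tau_*+1 .$$
The claim follows from Proposition~\ref{prop:model}(iii) and
\eqref{ef}.\hfill$\Box$

\medskip After time $t_1$ the orbit may return many times to the region where
the force is not central. The next claim bounds the total effect of these
returns.

\begin{claim}\label{cl:tail}
$|L(t_0)-L(0)|+|L(T_\eps)-L(t_1)|\leq(C\eps^2+C_\eps\delta)A^2$.
\end{claim}

\noindent{\it Proof of Claim~\ref{cl:tail}:} We integrate \eqref{dL}. By
\eqref{entry2}, the term $L(x,f)$ contributes at most $C_\eps\delta A^2$. On
$(0,t_0]$ we have $\hat\tau\leq0$, so $\Omega V_\eps=0$ by \eqref{torque}. If
$t\geq t_1$ and $\Omega V_\eps\neq0$, then $\hat\tau<\tau_*$, and
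\eqref{clock} gives
$$\rho\leq\rho_0\,e^{-(\tau-\tau_*)/(\gamma\nu\eps)}.$$
Since $r^2t^{-2}dt=\eps^{-1}\rho^2d\tau$, it follows from \eqref{torque} that
$$\int_{t_1}^{T_\eps}|\Omega V_\eps|\,dt\leq C\eps\rho_0^2
\int_{\tau_*+1}^\infty e^{-2(\tau-\tau_*)/(\gamma\nu\eps)}\,d\tau
\leq C\eps^2A^2 .$$
Adding these contributions gives the claim.\hfill$\Box$

\medskip\noindent{\bf Proof of Proposition~\ref{prop:gain}:} By
Claims~\ref{cl:shadow} and~\ref{cl:tail}, we can fix $\eps$, and then
$\delta$, so that
$$L(T_\eps)-L(0)\geq\tfrac14c_0\,\eps A^2 .$$
By Claim~\ref{cl:entry}, $1+|L(0)|+|L(T_\eps)|\leq C_\eps A^2$.\hfill$\Box$

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}
We keep the numbers $\eps$, $\delta$ and $c_1$ of
Proposition~\ref{prop:gain}.

\begin{claim}\label{cl:exp}
There exist $\alpha,c_2>0$ such that, for every $\delta$--solution $x$ on
$\rr$, there is $t_*\in\rr$ with
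$$\mathcal E_x(t)\geq c_2\,e^{\alpha|t-t_*|}\quad\hbox{for all }t\in\rr.$$
\end{claim}

\noindent{\it Proof of Claim~\ref{cl:exp}:} Let $L_j:=L(jT_\eps)$ for
$j\in\zz$. By periodicity and Proposition~\ref{prop:gain},
$$L_{j+1}-L_j\geq c_1(1+|L_j|+|L_{j+1}|).$$
So $L_j$ increases from $-\infty$ to $+\infty$. Let $j_*$ be the first index
with $L_{j_*}\geq0$. Then
$$\begin{aligned}
1+|L_{j+1}|&\geq(1+c_1)(1+|L_j|)&&\hbox{if }j\geq j_*,\\
1+|L_j|&\geq(1+c_1)(1+|L_{j+1}|)&&\hbox{if }j+1<j_*.
\end{aligned}$$
Hence $1+|L_j|\geq(1+c_1)^{|j-j_*|-1}$ for all $j$.

Let $t\in(jT_\eps,(j+1)T_\eps]$. We apply \eqref{bwd} on this period. Since
$E$ is bounded from below, $q\leq C_\eps E(t)^{\nu/\mu}$, and therefore
$$1+|L_j|\leq C_\eps E(jT_\eps)\leq C_\eps E(t)^{1+\nu}.$$
The claim follows, with $t_*=j_*T_\eps$ and
$\alpha=\log(1+c_1)/((1+\nu)T_\eps)$.\hfill$\Box$

\medskip To obtain an analytic potential we use the following case of
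Whitney's approximation theorem.

\begin{thm}[Whitney, \cite{whi}]\label{th:whitney}
For every $F\in C^1(\rr^m)$ and every $h>0$ there is a real analytic function
$\tilde F$ on $\rr^m$ such that $|\tilde F-F|+|\nabla\tilde F-\nabla F|\leq h$
on $\rr^m$.
\end{thm}

\noindent{\bf Proof of Theorem~\ref{th:main}:} Let $\Lambda\geq1$ be a large
integer multiple of $T_\eps/T$, and set
$$U(t,x):=\Lambda^2V_\eps(\Lambda t,x).$$
This potential is $T$--periodic and superquadratic of order $\mu$. We regard
it as a function on $\mathbb S^1\times\rn\subset\rr^{n+2}$, extend it smoothly
to $\rr^{n+2}$, and apply Theorem~\ref{th:whitney}. By restriction we obtain a
real analytic $T$--periodic potential $V$ with
$$|V-U|+|\nabla V-\nabla U|\leq1 .$$
It satisfies \eqref{hyp:sq}, with a smaller $\theta>2$ and larger $C$ and $R$.

Let $x$ be a maximal solution of \eqref{eq:pert}, and put
$z(t):=x(t/\Lambda)$. By \eqref{hyp:g} and Proposition~\ref{prop:pot},
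$$\begin{aligned}
|\ddot z+\nabla V_\eps(t,z)|
&\leq\frac{M+1}{\Lambda^2}\left(1+\Lambda|\dot z|+|z|^{\mu/2}\right)\\
&\leq\frac{C_\eps(M+1)}{\Lambda}
\left(\tfrac12|\dot z|^2+V_\eps(t,z)\right)^{1/2}.
\end{aligned}$$
We choose $\Lambda$ so that $C_\eps(M+1)/\Lambda\leq\delta$ and
$\alpha\Lambda\geq M$. Then $z$ is a $\delta$--solution. By \eqref{fwd},
\eqref{bwd} and periodicity, $(z,\dot z)$ would stay bounded near a finite
endpoint of its interval of existence. Hence $z$, and with it $x$, is defined
on $\rr$. Finally, Claim~\ref{cl:exp} gives
$$\mathcal E_x(t)\geq\mathcal E_z(\Lambda t)
\geq c_2\,e^{\alpha\Lambda|t-t_*/\Lambda|},$$
which implies \eqref{growth} with $c=c_2$ and
$t_x=t_*/\Lambda$.\hfill$\Box$

\end{document}
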